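# Pushdown automata for Schreier graphs: the inclusion problem for context-free subgroups

Claude

*Autonomous unpublished manuscript*

**2020 Mathematics Subject Classification:** 20F10, 20E05, 68Q45

**Keywords:** Schreier graphs, context-free subgroups, inclusion problem, Benois' theorem, Thompson's groups

**Abstract.** A subgroup is context-free if the words representing its elements form a context-free language. We prove that it is decidable whether an arbitrary context-free language lies in a context-free subgroup. In particular, inclusion and equality of context-free subgroups are decidable from grammars, in elementary time. For a fixed subgroup the first problem is in EXPTIME, and it can be EXPTIME-complete. For indexed languages it can be undecidable. We also solve the membership problem for the subgroups generated by a point stabilizer and a context-free set inside any finitely generated subgroup of Thompson's group $F$.

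## 1 Introduction

Stallings' construction [Sta2] replaces the Schreier graph of a finitely generated subgroup of a free group by a finite automaton. Membership, inclusion and conjugacy can then be read from that automaton. Silva, Soler-Escrivà and Ventura [SSV] carried the construction over to virtually free groups. They also showed, through the theorem of Muller and Schupp [MS1], that their sections exist in no other groups. Later work treats quasi-convex subgroups [KMW] and certain rational subsets [ABDFR] of automatic groups. All the subgroups involved are finitely generated.

The Muller–Schupp theorem suggests a larger class of Schreier graphs with a finite description. Call $K\le G$ *context-free* if the language of its Schreier automaton is context-free. Ceccherini-Silberstein and Woess [CW] proved that this happens exactly when the Schreier graph is context-free in the sense of [MS2]; see also [Lev, Rod]. Examples include the finitely generated subgroups of virtually free groups and the kernels of maps onto virtually free groups. Jaspars [Jas], and independently Bodart, D'Angeli, Perego and Rodaro, identified context-free subgroups as the pullbacks of a point stabilizer of Thompson's group $V$.

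Membership in such a subgroup is decided by parsing. Comparing two of them is harder, because in general there is no finite set of generators to test. Moreover, inclusion is undecidable for deterministic context-free languages, and even for simple ones [Fri]. Our main result is that subgroups escape this obstruction.

**Theorem A.** *Let $\pi:\widetilde A^*\to G$ be a matched epimorphism. There is an algorithm which, given a context-free grammar for an arbitrary language $L\subseteq\widetilde A^*$ and a context-free grammar for $K\pi^{-1}$, where $K\le G$, decides whether $L\pi\subseteq K$. It runs in triply exponential time and does not depend on $G$.*

**Theorem B.** *For each fixed context-free subgroup $K$, this problem is in EXPTIME. There is a context-free subgroup of a free group for which it is EXPTIME-complete, and for which it is undecidable when $L$ is given by an indexed grammar.*

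The closest earlier results are the following.

- Anisimov [Ani] decided inclusion of a context-free language in a solvable word problem. This covers normal $K$, where finitely many tests suffice.
- Greibach and Friedman [GF] decided inclusion in a superdeterministic language.
- Equality of subgroups given by *deterministic* pushdown automata is a case of Sénizergues' theorem [Sén], whose algorithm comes with no elementary bound.
- Wächter [Wäc] studies the isomorphism problem for context-free trees.

We know of no earlier decision procedure for inclusion of general context-free subgroups.

The difficulty is that $L$ and $K$ each need a stack, and two stacks can simulate a Turing machine. We remove the first stack. Since $K$ is a subgroup, we may replace $L$ by any set generating the same subgroup, and we show that finitely many words, conjugated along rational languages, suffice. This is a context-free counterpart of the Anisimov–Seifert theorem on rational subgroups [AS]. A Benois-type saturation then computes all the vertices of the Schreier graph fixed by $L$.

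Section 2 fixes notation, and Section 3 proves the generation theorem. Section 4 computes fixed points. In Section 5 we construct the Schreier automaton from a grammar and prove Theorem A. Section 6 contains the proof of Theorem B. Section 7 deals with joins, whose membership problem is undecidable in general but decidable for point stabilizers in subgroups of $F$.

## 2 Preliminaries

Maps and actions are written on the right. For a finite nonempty alphabet $A$, put $\widetilde A=A\cup A^{-1}$. The empty word is $1$. An epimorphism $\pi:\widetilde A^*\to G$ is *matched* if $a^{-1}\pi=(a\pi)^{-1}$ for all $a\in A$.

The *Schreier automaton* of $K\le G$ has the cosets $Kg$ as vertices, basepoint $K$, and an edge labelled $a$ from $Kg$ to $Kg(a\pi)$ for each $a\in\widetilde A$. Its language is $K\pi^{-1}$. Replacing $K$ by its preimage in the free group $F_A$ changes neither the automaton nor the language. We therefore take $G=F_A$ until Section 7, and write words for the elements they represent.

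The empty word lies in every subgroup, so we ignore it in grammars. After a polynomial time transformation [HU], we may assume that all productions have the form $X\to YZ$ or $X\to a$, and that every variable occurs in a derivation of a terminal word from the start variable $S$. For each variable $X$, fix a shortest terminal word $u_X$ derived from $X$. If the grammar has size $N$, then $|u_X|\le 2^N$, and these words are computable in exponential time.

Rational languages are given by nondeterministic finite automata. For languages $V,M$ over an alphabet $B$, put
$$V\backslash M=\{\mu\in B^*\mid \beta\mu\in M\text{ for some }\beta\in V\}.$$
Unions, products and these quotients of rational languages are constructible in polynomial time. We write $B^\omega$ for the set of right-infinite words. An *ultimately periodic* word $\gamma\delta^\omega$ is given by the pair $(\gamma,\delta)$.

## 3 Petal automata

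A *petal automaton* $\mathcal P$ consists of:

- a finite directed graph with edges labelled by words of $\widetilde A^*$;
- an initial vertex $q_0$;
- a finite set $R_q\subseteq\widetilde A^*$ of *petals* at each vertex $q$.

Its size includes the lengths of all labels and petals. Let $L_q$ be the set of labels of directed paths from $q_0$ to $q$, and define
$$H(\mathcal P)=\langle\, uru^{-1}\mid q\text{ a vertex},\ u\in L_q,\ r\in R_q\,\rangle .$$

With one vertex and no edges, this is Stallings' flower automaton. With one vertex and a loop for each letter, $H(\mathcal P)$ is the normal closure of the petals.

The petals in the next proof are the relators that Hotz [Hot] and Muller and Schupp [MS1] attach to a grammar. To recover the subgroup, and not only its normal closure, we must keep track of the conjugators.

**Theorem 3.1.** *From a context-free grammar for $L$, one can construct in exponential time a petal automaton $\mathcal P$ with $H(\mathcal P)=\langle L\rangle$.*

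**Proof.** We may assume that $L$ contains a nonempty word. The vertices are the variables and a new initial vertex $q_0$. Place the petal $u_S$ at $q_0$, and draw an edge labelled $1$ from $q_0$ to $S$. Then add the following.

- For each production $X\to a$, place the petal $au_X^{-1}$ at $X$.
- For each production $X\to YZ$, place the petal $u_Yu_Zu_X^{-1}$ at $X$, and draw edges $X\xrightarrow{1}Y$ and $X\xrightarrow{u_Y}Z$.

Write $H=H(\mathcal P)$. By induction on the path, $g\in L_X$ implies $S\Rightarrow^* gXh$ for some terminal word $h$. Every petal at $X$ has the form $wu_X^{-1}$ with $X\Rightarrow^* w$. Hence
$$g\,wu_X^{-1}g^{-1}=(gwh)(gu_Xh)^{-1}\in\langle L\rangle .$$
Since $u_S\in L$, we get $H\le\langle L\rangle$.

For the converse, we show by induction on the derivation that
$$g\in L_X\ \text{ and }\ X\Rightarrow^* w\quad\text{imply}\quad Hgw=Hgu_X. \tag{1}$$
If the derivation is $X\to a$, this follows from the petal $au_X^{-1}$. Otherwise it begins with $X\to YZ$, and $w=w_1w_2$ with $Y\Rightarrow^*w_1$ and $Z\Rightarrow^*w_2$. We have $g\in L_Y$ and $gu_Y\in L_Z$. Applying the induction hypothesis twice, and then the petal at $X$, gives
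$$Hgw_1w_2=Hgu_Yw_2=Hgu_Yu_Z=Hgu_X .$$
This proves (1). For $X=S$ and $g=1$ it yields $Hw=Hu_S=H$ for every $w\in L$. □

**Corollary 3.2.** *A subgroup of a finitely generated group is the image of a context-free language if and only if it is the image of some $H(\mathcal P)$.*

**Proof.** One implication is Theorem 3.1. For the other, take a variable $Z_q$ for each vertex, a production $Z_p\to vZ_qv^{-1}$ for each edge $p\xrightarrow{v}q$, and a production $Z_q\to r$ for each $r\in R_q$. From $Z_{q_0}$ these generate the set $L$ of defining generators of $H(\mathcal P)$. The language $(L\cup L^{-1})^*$ is then context-free. □

## 4 Prefix actions

A *table* over a finite alphabet $B$ is a finite set of rules $\alpha\to\beta$, with $\alpha,\beta\in B^*$. We require that no left side is a prefix of the left side of another rule, and likewise for right sides. A table defines the partial injection $\alpha\eta\mapsto\beta\eta$ of $B^\omega$.

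A *prefix action* assigns a table to each $a\in A$, and the table with reversed rules to $a^{-1}$. It comes with a set $\Omega\subseteq B^\omega$ on which all these maps are defined and which they preserve. Thus $F_A$ acts on $\Omega$. The action is *pointed* if an ultimately periodic basepoint $\xi_0\in\Omega$ is specified. Algorithms receive only the tables and the basepoint.

The first lemma is standard; compare [Jas].

**Lemma 4.1.** *The stabilizer of the basepoint of a pointed prefix action is context-free, and a grammar for it is constructible in polynomial time.*

**Proof.** Let $\xi_0=\gamma\delta^\omega$. A pushdown automaton stores a word $\sigma$ such that the current point is $\sigma\delta^\omega$. It applies the rules at the top of the stack, and pushes a copy of $\delta$ whenever the stack is exhausted. At the end it checks that $\sigma\delta^\omega=\xi_0$, which a finite automaton with $|\gamma\delta|$ states can do. □

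**Lemma 4.2.** *Given a prefix action and a word $r$, one can construct in polynomial time:*

1. *a table inducing the action of $r$ on $\Omega$;*
2. *a rational language $M_r=M_rB^*$ such that $r$ moves $\xi\in\Omega$ if and only if $\xi$ has a prefix in $M_r$.*

**Proof.** To compose two tables, combine each rule $\alpha\to\beta$ of the first with each rule $\alpha'\to\beta'$ of the second for which one of $\beta,\alpha'$ is a prefix of the other. The longer of these two words determines the shorter. Hence the number of resulting rules is at most the sum of the numbers of rules in the two tables. Their lengths also grow at most additively. This proves (1).

For (2), consider a rule $\alpha\to\beta$ of $r$ with $\alpha\ne\beta$. If neither side is a prefix of the other, every point with prefix $\alpha$ is moved, and we take $\alpha B^*$. Otherwise one side is the other followed by a nonempty word $\gamma$. Then $\alpha\eta=\beta\eta$ holds only for $\eta=\gamma^\omega$, and we take
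$$\{\alpha\mu\mid \mu\text{ is not a prefix of }\gamma^\omega\}.$$
Let $M_r$ be the union of these languages. □

The next lemma is the saturation argument of Büchi [Büc] and Benois [Ben], in the form used for prefix rewriting by Caucal [Cau].

**Lemma 4.3.** *Given a prefix action and a rational language $R\subseteq\widetilde A^*$, one can construct in polynomial time a finite family of pairs $(U_s,V_s)$ of rational languages over $B$ such that, for every $\xi\in\Omega$,*
$$\xi R=\bigcup_s\{\beta\eta\mid \xi=\alpha\eta,\ \alpha\in U_s,\ \beta\in V_s\}.$$

**Proof.** Take an automaton for $R$ whose edges are labelled by letters or by $1$, and call the latter *silent*. Replace each edge labelled $a$ by one path for each rule $\alpha\to\beta$ of $a$. This path pops the letters of $\alpha$ from left to right, then pushes those of $\beta$ from right to left. The set $\xi R$ consists of the results of the successful paths that can be executed on the stack $\xi$.

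Suppose a path consists of a push of some letter, then silent edges, then a pop of the same letter. Add a silent edge from its first vertex to its last, and repeat until no new edge appears. No vertices are added, so this takes polynomial time. The set of results does not change.

In the saturated automaton, every executable path can be shortened, without changing its effect, until no push precedes a pop. For each vertex $s$, let $U_s$ consist of the words popped along push-free paths from the initial vertex to $s$. Let $V_s$ consist of the words placed on the stack along pop-free paths from $s$ to a terminal vertex. These languages have the required property. □

We can now describe all the points fixed by a petal automaton.

**Theorem 4.4.** *Given a prefix action and a petal automaton $\mathcal P$, one can construct in polynomial time a rational language $M\subseteq B^*$ such that a point of $\Omega$ is fixed by $H(\mathcal P)$ if and only if it has no prefix in $M$.*

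**Proof.** A generator $uru^{-1}$ moves $\xi$ if and only if $r$ moves $\xi u$. Fix a vertex $q$ and a petal $r\in R_q$, and apply Lemma 4.3 to $L_q$. Some point of $\xi L_q$ is moved by $r$ exactly when, for some $s$, we can write $\xi=\alpha\eta$ with $\alpha\in U_s$ and find $\beta\in V_s$ such that $\beta\eta$ has a prefix in $M_r$.

Since $M_r=M_rB^*$, this says that $\xi$ has a prefix in
$$\bigcup_s U_s\,(V_s\backslash M_r).$$
Let $M$ be the union of these languages over all $q$ and $r$. □

**Corollary 4.5.** *Let $K$ be the stabilizer of the basepoint of a given pointed prefix action, and let $L$ be given by a context-free grammar. Then:*

1. *whether $L\subseteq K$ is decidable in time exponential in the size of the grammar and polynomial in the size of the action;*
2. *it is decidable whether some conjugate of $K$ contains $L$.*

**Proof.** Construct $M$ by Theorems 3.1 and 4.4. For (1), test whether $M$ contains a prefix of $\xi_0$.

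For (2), we look for a point in the orbit of $\xi_0$ with no prefix in $M$. The word $\xi_0$ has finitely many distinct suffixes. By Lemma 4.3 with $R=\widetilde A^*$, its orbit is therefore a computable finite union of sets $V\eta$, with $V$ rational and $\eta$ ultimately periodic. For fixed $\eta$, the set of words $\beta$ such that $\beta\eta$ has no prefix in $M$ is effectively rational. We test whether it meets $V$. □

## 5 Constructing the Schreier automaton

Suppose now that we are given only a grammar for the words representing elements of $K$. We shall compute a pointed prefix action with stabilizer $K$. Its existence follows from [CW, Jas], and the cones and triangulations below go back to [MS1, MS2]. What we need is an effective version with bounds.

Let $\Gamma$ be the Schreier automaton of $K$, and put $k=\max_X|u_X|$. If $S\Rightarrow^*gXh$ and $X\Rightarrow^*w$, then
$$Kgw=Kh^{-1}=Kgu_X. \tag{2}$$
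Thus, in a parse tree of a closed path at the basepoint, the subpath below any node has endpoints at distance at most $k$.

The *level* of a vertex is its distance from the basepoint. A *cone of level $n$* is a connected component of the subgraph spanned by the vertices of level at least $n$. Its *frontier* is its set of vertices of level $n$. Its *children* are the cones of level $n+1$ that it contains.

Let $C$ be a cone. Number its frontier $x_1,\dots,x_m$, and choose a geodesic word $g_i$ from the basepoint to each $x_i$. With these choices, the *signature* of $C$ consists of:

- the number $m$;
- the pairs $(i,a)$ with $a\in\widetilde A$ and $x_ia\in C$;
- the tuples $(i,j,v,v',X)$ with $|v|,|v'|\le k$ for which there are factorizations of words $g_i=gv$ and $g_j=g'v'$ satisfying $S\Rightarrow^*gXg'^{-1}$.

**Lemma 5.1.** *Let the nonempty word $w$ label a path in $C$ starting at $x_i$. This path ends at $x_j$ if and only if the signature contains a tuple $(i,j,v,v',X)$ with $X\Rightarrow^*vwv'^{-1}$. Moreover, the frontier of $C$ has diameter at most $3k$ in $\Gamma$.*

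**Proof.** Such a tuple gives a derivation of $g_iwg_j^{-1}$, and so $x_iw=x_j$.

Conversely, suppose $x_iw=x_j$. In a parse tree of $g_iwg_j^{-1}$, take the lowest node whose yield covers the displayed occurrence of $w$. Let $X$ be its variable and $vwv'^{-1}$ its yield. If its production is $X\to a$, then $v=v'=1$.

Otherwise, the yields of its two children meet strictly inside $w$, hence at a vertex of $C$. Let $n$ be the level of $C$. By (2), both ends of the subpath labelled $vwv'^{-1}$ have level at least $n-k$. Since $g_i$ and $g_j$ are geodesics, $|v|,|v'|\le k$, and the tuple belongs to the signature.

Finally, any two distinct frontier vertices are joined by a path in $C$. By (2), their distance is at most $|v|+k+|v'|\le3k$. □

**Lemma 5.2.** *If $C$ and $C'$ have the same signature, then $x_i\mapsto x_i'$ extends to an isomorphism of labelled graphs $C\to C'$.*

**Proof.** We show by induction on $|w|$ that $w$ labels a path in $C$ from $x_i$ if and only if it labels a path in $C'$ from $x_i'$, and that the first path ends at $x_j$ if and only if the second ends at $x_j'$.

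This is clear for $w=1$. Suppose $w$ labels such paths, and let $a$ be a letter. The path labelled $wa$ leaves $C$ exactly when $x_iw=x_j$ for some $j$ such that $(j,a)$ is absent from the signature. The same condition applies in $C'$. If neither path leaves its cone, Lemma 5.1 gives the assertion about endpoints.

Now let $w$ and $w'$ label paths in $C$ from $x_i$ and $x_j$. They have the same endpoint if and only if $ww'^{-1}$ labels a path in $C$ from $x_i$ to $x_j$. Hence $x_iw\mapsto x_i'w$ is well defined. It preserves labelled edges, and it has an inverse by symmetry. □

Cones may be infinite, so we also need a finite test for connectivity.

**Lemma 5.3.** *Two frontier vertices of a cone of level $n$ are joined by a path whose vertices have levels in $[n,n+2k)$.*

**Proof.** Let $p$ be a path in the cone between distinct frontier vertices $x$ and $y$. Close it up with geodesics $g,g'$ from the basepoint. We regard paths as sums of unoriented edges modulo $2$.

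Take a parse tree of this closed path. By (2), the ends of the subpath below a node labelled $X$ are joined by a path labelled $u_X$. It follows that $g+p+g'$ is a sum of closed paths of length at most $3k$, with labels of the forms $u_Yu_Zu_X^{-1}$, $au_X^{-1}$ and $u_S$.

Let $T^+$ be the sum of those that contain a vertex of level at least $n+2k$, and let $T^-$ be the sum of the others. Every vertex of $T^+$ has level greater than $n$. We have
$$p+T^+=g+g'+T^-.$$
The left side is supported in levels at least $n$, and the right side in levels below $n+2k$. This chain has boundary $x+y$, so its support contains a path from $x$ to $y$. □

**Theorem 5.4.** *From a context-free grammar for the words representing elements of $K$, one can construct in triply exponential time a pointed prefix action whose basepoint has stabilizer $K$.*

**Proof.** Let $N$ be the size of the grammar, so that $k\le2^N$. Represent vertices by words. Equality of vertices is decided by parsing. To find the level of $Kg$ and a geodesic to it, find a shortest word $h$ with $gh\in K$. This is a shortest word problem for a grammar of size polynomial in $N+|g|$. Since $|h|\le|g|$, it takes polynomial time.

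Given a vertex $x$ of level $n$, search its component in the subgraph spanned by the levels $[n,n+2k)$. By Lemma 5.3 this finds the frontier of its cone. By Lemma 5.1 the search stays within distance $5k$ of $x$. We can therefore compute a signature of any cone. We can also list its children, by examining the neighbours of its frontier.

Start a list of *representatives* with the cone $\Gamma$ of level $0$. For each representative, compute signatures of its children, and add a child to the list whenever its signature is new. There are at most $2^{N^{O(k)}}$ signatures, and this number also bounds the levels reached. Thus the process ends in triply exponential time.

For each child of each representative, Lemma 5.2 supplies an isomorphism $e$ from a representative onto that child, and we know $e$ on the frontier. These isomorphisms preserve distance from the frontier, so they carry children to children. Consequently, every vertex of level $n$ can be written uniquely as
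$$x\,e_n\cdots e_1 .$$
Here $e_1$ maps onto a child of $\Gamma$, each $e_{i+1}$ maps onto a child of the domain of $e_i$, and $x$ lies in the frontier of the domain of $e_n$. For $n=0$, the vertex $x$ is the basepoint.

Let $B$ consist of the frontier vertices of the representatives, the chosen isomorphisms, and a symbol $\#$. Encode the vertex above by $xe_n\cdots e_1\#^\omega$, and let $\Omega$ be the set of codes. For each frontier vertex $x$ of a representative $C$, and each $a\in\widetilde A$ with $xa\in C$, introduce rules as follows.

- If $xa=x'$ lies in the frontier of $C$, give $a$ the rule $x\to x'$.
- If $xa=ye$ lies in the frontier of a child, give $a$ the rule $x\to ye$, and give $a^{-1}$ the rule $ye\to x$.

A letter $y$ is a left side for $a$ exactly when the $a$-edge at $y$ stays in its cone. When that edge leaves the cone, $ye$ is a left side for every chosen isomorphism $e$ defined on the cone. Hence the rules form tables, and they reproduce the action on the vertices of $\Gamma$. □

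**Proof of Theorem A.** Apply Theorem 5.4 and then Corollary 4.5(1). □

**Corollary 5.5.** *For context-free subgroups $H,K$ given by grammars, each of the following is decidable: $H\le K$; $H=K$; $K$ is normal; $H$ is conjugate into $K$. The first three are decidable in triply exponential time, and in exponential time if the subgroups are given by pointed prefix actions.*

**Proof.** Normality amounts to $aKa^{-1}\subseteq K$ for all $a\in\widetilde A$. Now use Lemma 4.1, Corollary 4.5 and Theorem 5.4. □

The roles of $L$ and $K$ in Theorem A cannot be exchanged. For $K=G$, the inclusion $K\pi^{-1}\subseteq L$ is the universality problem for context-free grammars, which is undecidable [HU].

## 6 Complexity

We use the following theorem of Cook [Coo]: every language in EXPTIME is accepted by a Turing machine with a polynomially bounded work tape and an additional unbounded stack. Letting transpositions of letter positions simulate computation in Thompson's groups is an idea of Birget [Bir].

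Consider the following six permutations of $\{0,1\}^\omega$. Here $b\in\{0,1\}$ and $\bar b=1-b$.

| Generator | Table |
|---|---|
| $\mathrm{push}_b$ | $0\to0b,\quad 10\to10,\quad 110\to0\bar b,\quad 111\to11$ |
| $\mathrm{pop}_b$ | $0b\to0,\quad 0\bar b\to100,\quad 10\to101,\quad 11\to11$ |
| $\sigma_1$ | $0cd\to0dc\ \ (c,d\in\{0,1\}),\quad 1\to1$ |
| $\tau$ | $00\to01,\quad 01\to00,\quad 1\to1$ |

They define a prefix action of the free group of rank $6$. Let $K_0$ be the stabilizer of $0^\omega$. It is context-free by Lemma 4.1.

Call a point $0\eta$ *live*, with *content* $\eta$, and call a point $10\eta$ *dead*. On live points, $\mathrm{push}_b$ prepends $b$ to the content. The map $\mathrm{pop}_b$ removes the first letter of the content if that letter is $b$, and otherwise produces a dead point. All six maps send dead points to dead points. The map $\tau$ moves every live point and fixes every dead one.

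Define words
$$\sigma_{i+1}=(\mathrm{push}_0^{-1}\,\sigma_i\,\mathrm{push}_0)(\mathrm{push}_1^{-1}\,\sigma_i\,\mathrm{push}_1),\qquad \rho_1=1,\qquad \rho_{i+1}=\sigma_i\rho_i. \tag{3}$$
By induction, $\sigma_i$ exchanges letters $i$ and $i+1$ of the content, and $\rho_i$ brings letter $i$ to the front. Both fix all points that are not live. Hence
$$c(i,b,b')=\rho_i\,\mathrm{pop}_b\,\mathrm{push}_{b'}\,\rho_i^{-1}$$
replaces letter $i$ by $b'$ if that letter is $b$, and otherwise produces a dead point.

**Proposition 6.1.** *Deciding whether a context-free language lies in $K_0$ is EXPTIME-hard.*

**Proof.** Fix a machine as in Cook's theorem for an EXPTIME-complete language. We may assume that its work tape and stack are binary and that the tape initially contains zeros. We may also assume that it begins by pushing an encoded bottom marker, below which it never pops.

Given an input, let $n$ be the bound on the work tape. Represent the tape $t\in\{0,1\}^n$ and the stack $s$ by the live point with content $ts0^\omega$. Tape operations are performed by the words $c(i,b,b')$ with $i\le n$. Stack operations are performed by $\mathrm{push}_b\,\rho_{n+1}^{-1}$ and $\rho_{n+1}\,\mathrm{pop}_b$. An operation whose test fails produces a dead point, and the point remains dead under all later operations.

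Form a finite automaton whose vertices record the control state and the head positions, and whose edges carry these operations. It has polynomially many vertices and edges. Let $R$ be the set of labels of paths from the initial vertex to an accepting one. The machine accepts if and only if $0^\omega u$ is live for some $u\in R$. Therefore it rejects if and only if
$$L=\{u\tau u^{-1}\mid u\in R\}\subseteq K_0 .$$

Write a grammar for $L$ as in Corollary 3.2, using one variable for each of the words $\sigma_i^{\pm1}$ and $\rho_i^{\pm1}$ with $i\le n+1$. By (3), it is constructible in polynomial time. Since EXPTIME is closed under complement, the result follows. □

Recall that in an *indexed grammar* [Aho] each variable carries a stack of indices. A production may push or pop an index, and it passes a copy of the stack to each variable on its right side.

**Proposition 6.2.** *It is undecidable whether an indexed language lies in $K_0$.*

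**Proof.** Take a Turing machine with a one-way infinite binary tape, initially filled with zeros. Let the index stack hold a positive integer $i$ in unary, above a bottom marker. The recursions (3) give variables which, with index $i$, derive exactly the words $c(i,b,b')^{\pm1}$.

Use a variable $Z_p$ for each state $p$, starting from the initial state with index $1$. Suppose an instruction reads $b$, writes $b'$, moves the head by $\varepsilon=\pm1$, and passes from state $p$ to state $q$. Whenever $i+\varepsilon\ge1$, allow the derivation
$$Z_p[i]\Rightarrow^* c(i,b,b')\;Z_q[i+\varepsilon]\;c(i,b,b')^{-1}.$$
Finitely many indexed productions suffice for this. For a halting state $p$, allow $Z_p[i]\Rightarrow\tau$.

As in Proposition 6.1, the resulting language lies in $K_0$ if and only if the machine never reaches a halting state. □

Theorem B follows from Theorem 5.4, Corollary 4.5(1) and these two propositions. When both inputs are grammars, we have not closed the gap between the exponential lower bound and the triply exponential upper bound.

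## 7 Joins and Thompson's group $F$

Stallings automata also compute the subgroup obtained by adding a generator. For general context-free subgroups this is impossible. The example below uses a pair of epimorphisms onto free groups, in the manner of Stallings' splitting homomorphisms [Sta1].

**Proposition 7.1.** *There are a context-free subgroup $K$ of a free group and an element $t$ such that $\langle K,t\rangle$ has undecidable membership problem.*

**Proof.** Let $\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$ have unsolvable word problem, and let $\Phi$ be free on $x_1,\dots,x_n,y_1,\dots,y_m$. Retract $\Phi$ onto the free group on the $x_i$ in two ways, by $y_j\mapsto1$ and by $y_j\mapsto r_j$. The kernels $N_1,N_2$ have context-free languages $L_1,L_2$, and $\Phi/N_1N_2$ is the given group.

In $\Phi*\langle t\rangle$, put $K=\langle N_1,tN_2t^{-1}\rangle$. The language $(L_1\cup tL_2t^{-1})^*$ maps onto $K$ and is closed under free reduction. Inserting freely trivial words into it therefore gives all the words representing elements of $K$. Hence $K$ is context-free. On the other hand, $\langle K,t\rangle\cap\Phi=N_1N_2$. □

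The obstruction disappears when the action preserves an order. Thompson's group $F$ consists of the permutations of $\{0,1\}^\omega$ that are given by tables and preserve the lexicographic order [CFP].

If the rule of $g\in F$ applying at $\eta$ is $\alpha\to\beta$, put $\lambda_\eta(g)=|\beta|-|\alpha|$. This does not depend on the table, and
$$\lambda_\eta(gh)=\lambda_\eta(g)+\lambda_{\eta g}(h). \tag{4}$$
For $G\le F$, the map $\lambda_\eta$ is thus a homomorphism from the stabilizer $G_\eta$ to $\mathbb Z$. Its kernel consists of the elements acting trivially near $\eta$.

**Theorem 7.2.** *Let $G\le F$ be finitely generated, let $\xi$ be ultimately periodic, and let $G_\xi\le H\le G$. There are a point $\zeta$ and an integer $m\ge0$ such that*
$$H=\{g\in G_\zeta\mid \lambda_\zeta(g)\in m\mathbb Z\}. \tag{5}$$
*Suppose that $H$ is generated by $G_\xi$ and the image of a context-free language $L$ over the generators of $G$. Then $\zeta$ can be chosen ultimately periodic, and $\zeta$ and $m$ are computable from these data. In particular, membership in $H$ is uniformly decidable for words in the generators of $G$.*

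**Proof.** Let $\zeta$ be the least point in the closure of the orbit $\xi H$. Since $H$ preserves the order, it fixes $\zeta$.

If $g\in G$ acts trivially near $\zeta$, then it fixes $\xi h$ for some $h\in H$. Thus $g\in h^{-1}G_\xi h\le H$. So $H$ lies between $G_\zeta$ and the kernel of $\lambda_\zeta$ on $G_\zeta$. This gives (5), with $m\mathbb Z=\lambda_\zeta(H)$.

Now suppose that $H$ is generated as stated. By Lemma 4.1 and Theorem 3.1, we can construct a petal automaton $\mathcal P$ such that $H(\mathcal P)$ maps onto $H$.

Any $H$-fixed point $\eta\le\xi$ satisfies $\eta\le\xi h$ for all $h\in H$, and so $\eta\le\zeta$. Hence $\zeta$ is the greatest $H$-fixed point not exceeding $\xi$. By Theorem 4.4, the fixed points not exceeding $\xi$ are those with no prefix in the rational language
$$M\cup\{\mu1\mid \mu0\text{ is a prefix of }\xi\}.$$
They are therefore the labels of the infinite paths from the initial vertex of a computable finite deterministic automaton. Delete the vertices from which no infinite path starts. Then follow the edge labelled $1$ whenever there is one, and the edge labelled $0$ otherwise. The resulting path is ultimately periodic, and its label is $\zeta$.

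It remains to compute $m$. By (4), $\lambda_\zeta(H)$ is generated by the integers
$$\lambda_\zeta(uru^{-1})=\lambda_{\zeta u}(r)\qquad(u\in L_q,\ r\in R_q).$$
For each $q$ and each rule $\alpha\to\beta$ of each petal $r\in R_q$, Lemma 4.3 lets us decide whether some point of $\zeta L_q$ has prefix $\alpha$. The integer $m$ is the greatest common divisor of the differences $|\beta|-|\alpha|$ over the rules for which this happens. □

Theorem 7.2 applies in particular to the subgroup generated by any finite nonempty family of stabilizers of ultimately periodic points, together with finitely many further elements of $G$. Its algorithmic conclusion fails in $V$, by Proposition 7.1 and the theorem of [Jas] that every context-free subgroup is a pullback of the stabilizer of $0^\omega$. It does not settle the membership problem for arbitrary finitely generated subgroups of $F$.
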